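\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Lcal}{\mathcal L}
\DeclareMathOperator{\Var}{Var}

\title{The Generalized Nitsche Bound in Higher Dimensions:\\
Sharp Means and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ be a harmonic homeomorphism of $\{1<|x|<T\}\subset\R^n$ onto a
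ring with arbitrary outer boundary, and let the inner boundary of the
ring be the unit sphere, corresponding to $|x|=1$. For $n=2$,
Iwaniec, Kovalev and Onninen proved that the quadratic mean of $h$ on
$|x|=t$ is at least
\[
 H(t)=\frac{(n-1)t+t^{1-n}}{n}.
\]
We prove this sharp bound for $n=3$ and disprove it for every $n\ge4$.
We also show that it holds in all dimensions after a M\"obius
reparametrization of the sphere. Equality at one radius forces $h$ to
be radial. The bounds need only nonzero degree, and they hold for both
orders of the ends. They strengthen the higher-dimensional Nitsche
theorem of Deng, Li, Liu and Ma, which bounds the maximum modulus.

The main tool is a three-spheres theorem for a M\"obius invariant BMO
seminorm, valid for all harmonic maps. In the plane, a second seminorm
gives the sharp Nitsche bound for each winding number.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

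\subsection{The Nitsche problem}
A harmonic homeomorphism cannot make a spherical annulus arbitrarily
thin. Here a map is called harmonic if its components solve the
Euclidean Laplace equation. Put $\A(r,1)=\{x\in\R^n:r<|x|<1\}$.
Nitsche \cite{Nitsche} conjectured that a planar harmonic homeomorphism
of $\A(r,1)$ onto $\A(R,1)$ exists only if $R\le 2r/(1+r^2)$. After
partial results in \cite{Lyzzaik,Weitsman,Kalaj2005,IKO2010}, this was
proved by Iwaniec, Kovalev and Onninen \cite{IKO}.

For $n\ge3$ the corresponding conjecture is due to Kalaj. It was
recently settled by Deng, Li, Liu and Ma \cite{DLLM}, who proved
\begin{equation}\label{eq:DLLM}
 R\le\frac{nr}{n-1+r^n}
 \qquad\text{and}\qquad
 R\le\frac{nr^{n-1}}{1+(n-1)r^n}
\end{equation}
for maps that preserve and interchange the ends, respectively. They
showed that only radial maps give equality, and they extended both
bounds to maps of nonzero degree. Their proof rests on a contraction
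theorem for spherical couplings. Zhong and Kalaj \cite{ZK} obtained a
dual mean-width form of that theorem and applied it to self-maps of the
ball. For hyperbolic target annuli, radial maps need not be extremal
\cite{KalajHyp}.

\subsection{Targets with an arbitrary outer boundary}
The planar theorem of \cite{IKO} says more than Nitsche conjectured.
Let $h$ be a harmonic homeomorphism of $\{1<|z|<T\}$ onto a doubly
connected domain whose inner boundary is the unit circle and corresponds
to $|z|=1$. The \emph{generalized Nitsche bound}
\cite[Theorem~1.6]{IKO} is
\begin{equation}\label{eq:IKO}
 \Bigl(\frac1{2\pi}\int_0^{2\pi}|h(te^{i\theta})|^2\dd\theta\Bigr)^{1/2}
 \ge\frac12\Bigl(t+\frac1t\Bigr),\qquad 1<t<T.
\end{equation}
It involves no assumption on the outer boundary. By contrast,
\eqref{eq:DLLM} is a lower bound for the maximum of $|h|$. The purpose
of this paper is to decide what remains of \eqref{eq:IKO} in higher
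dimensions.

We treat the two orders of the ends together. For $T>0$, $T\ne1$, let
$I_T$ be the open interval with endpoints $1$ and $T$, and let
$\A_T=\{x\in\R^n:|x|\in I_T\}$. Write $h_t(\omega)=h(t\omega)$ for
$\omega\in\Sph$. We call a harmonic map $h:\A_T\to\R^n$
\emph{admissible} if
\begin{equation}\label{eq:admissible}
 |h|\ge1,\qquad
 \lim_{t\to1}\max_{\Sph}|h_t|=1,\qquad
 \deg\frac{h_t}{|h_t|}\ne0.
\end{equation}
The degree does not depend on $t$. Nothing is required at $|x|=T$, and
$h$ need not be injective or bounded. Homeomorphisms onto rings with
round inner boundary are admissible; see Lemma~\ref{lem:admissible}.
The maps
\begin{equation}\label{eq:extremal}
 h_t(\omega)=H(t)Q\omega,\qquad
 H(t)=\frac{(n-1)t+t^{1-n}}n,\qquad Q\in O(n),
\end{equation}
are admissible, and we call them \emph{extremal}.

\subsection{Main results}
Norms $\|\cdot\|_p$ refer to the rotation invariant probability measure
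$\mu$ on $\Sph$. For a continuous map $g:\Sph\to\R^m$, set
\[
 \Var g=\|g\|_2^2-\Bigl|\int g\dd\mu\Bigr|^2,
 \qquad
 \|g\|_*=\sup_\Phi\bigl(\Var(g\circ\Phi)\bigr)^{1/2},
\]
where $\Phi$ ranges over the M\"obius transformations of $\Sph$. On the
circle, $\|\cdot\|_*$ is Garsia's BMO seminorm
\cite[Chapter~VI]{Garnett}. It is at most the radius of any ball
containing the image of $g$.

\begin{theorem}[Generalized Nitsche bound]\label{thm:main}
Let $n\ge2$ and let $h$ be admissible on $\A_T$. Then
\[
 \|h_t\|_*\ge H(t)\qquad\text{for all }t\in I_T,
\]
and $\|h_t\|_*/H(t)$ is nondecreasing as $t$ moves away from $1$.
Equality holds at some $t\in I_T$ if and only if $h$ is extremal.
\end{theorem}

The reparametrization can be dropped exactly when $n\le3$.

\begin{theorem}[Quadratic means]\label{thm:means}
Consider the inequality
\begin{equation}\label{eq:L2}
 \|h_t\|_2\ge H(t).
\end{equation}
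\begin{enumerate}[label=\rm(\roman*)]
\item If $n\in\{2,3\}$, then \eqref{eq:L2} holds for every admissible
$h$ and every $t\in I_T$.
\item If $n\ge4$, then \eqref{eq:L2} is false. More precisely, for each
$\varepsilon>0$ there are $T$, on either prescribed side of $1$, and an
admissible harmonic diffeomorphism of $\A_T$ onto a ring with inner
boundary $\Sph$ such that
\[
 \lim_{t\to1}\frac{\|h_t\|_p-1}{H(t)-1}<\varepsilon
 \qquad\text{for every }0<p<\infty.
\]
\item For each $n\ge4$ there is $T_n>1$ such that \eqref{eq:L2} holds
for every admissible $h$ and every $t\in I_T$ with $t\ge T_n$ or
$t\le1/T_n$.
\end{enumerate}
In {\rm(i)} and {\rm(iii)}, equality at one radius holds only for
extremal maps.
\end{theorem}

For $n=2$, part (i) extends \eqref{eq:IKO} from homeomorphisms to all
maps of nonzero winding number.

Both theorems come from a convexity property that requires no
topological hypothesis. The profile $P$ of a radial harmonic map
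$P(t)Q\omega$ satisfies
\begin{equation}\label{eq:ODE}
 \Lcal P:=t^2P''+(n-1)tP'-(n-1)P=0.
\end{equation}

\begin{theorem}[Three spheres]\label{thm:three}
Let $n\ge2$, let $I\subset(0,\infty)$ be an open interval, and let
$h:\{x\in\R^n:|x|\in I\}\to\R^m$ be harmonic.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $P$ solve \eqref{eq:ODE}. If $\|h_t\|_*/P(t)$ has a local
maximum at a point of $I$ where $P>0$, then
$h_t(\omega)=c(t)+P(t)L\omega$ for a linear map $L$ and a radial harmonic
map $c$.
\item Let $t_0\ne t_1$ lie in $I$, and let $\alpha,\beta$ solve
\eqref{eq:ODE} with $\alpha(t_0)=\beta(t_1)=1$ and
$\alpha(t_1)=\beta(t_0)=0$. For $t$ between $t_0$ and $t_1$,
\begin{equation}\label{eq:three}
 \|h_t\|_*\le\alpha(t)\|h_{t_0}\|_*+\beta(t)\|h_{t_1}\|_*.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Consequences and extensions}
We write $\nabla$ and $\Delta_\omega$ for the gradient and Laplacian on
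$\Sph$, and use the Hilbert--Schmidt norm of the gradient.

\begin{corollary}[Radius and conformal energy]\label{cor:radius}
Let $h$ be admissible on $\A_T$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $h(\A_T)$ lies in a closed ball of radius $\rho$, with any
center, then $\rho\ge H(T)$.
\item If $n\ge3$, then $\|\nabla h_t\|_{n-1}\ge\sqrt{n-1}\,H(t)$ for all
$t\in I_T$. The exponent $n-1$ cannot be lowered.
\end{enumerate}
In either inequality, equality holds only for extremal maps.
\end{corollary}

If $h$ maps $\A(r,1)$ homeomorphically onto $\A(R,1)$, apply (i) to
$h(rx)/R$ with $T=1/r$, or to $h(x)/R$ with $T=r$, according to the
order of the ends. This gives \eqref{eq:DLLM} with its equality cases.
The same scalings recover \cite[Theorem~1.6]{DLLM}, on maps of nonzero
degree.

It is shown in \cite{DLLM} that \eqref{eq:DLLM} is strict when the
degree is not $\pm1$. In the plane we find the best constant for each
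degree. Put $H_k(t)=(t^k+t^{-k})/2$.

\begin{theorem}[Prescribed winding number]\label{thm:winding}
Let $n=2$, and let $h$ be a nonvanishing harmonic map of winding number
$\pm k$, where $k\ge1$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $h$ is admissible on $\A_T$, then $\sup|h|\ge H_k(T)$.
Equality holds if and only if
$h(te^{i\theta})=H_k(t)e^{i(\pm k\theta+\vartheta)}$ for some real
$\vartheta$.
\item If $\rho\le|h|\le1$ on $\A(r,1)$, then
$\rho\le2r^{k/2}/(1+r^k)$. When $\rho$ has this value, the maps in
question are exactly
$h(te^{i\theta})=\rho H_k(t/\sqrt r)e^{i(\pm k\theta+\vartheta)}$.
\end{enumerate}
In particular, a harmonic $k$-sheeted covering $\A(r,1)\to\A(R,1)$
exists if and only if
\[
 R\le\frac{2r^k}{1+r^{2k}}.
\]
\end{theorem}

The case $k=1$ of (ii) is \cite[Conjecture~1.8]{IKO}, proved in
\cite[Corollary~6.1]{DLLM}.

\begin{remark}\normalfont
We do not determine the least $T_n$ in Theorem~\ref{thm:means}(iii),
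whether the exponent $2$ in Theorem~\ref{thm:means}(i) can be lowered,
or the best constant for each degree when $n\ge3$. The source is a round
annulus throughout.
\end{remark}

\subsection{Proof strategy}
Iwaniec, Kovalev and Onninen \cite{IKO2010} showed that the variance of
a planar harmonic map on circles is a subsolution of a radial equation.
This gave them \eqref{eq:IKO} for maps with zero mean on the inner
circle. Hersch's balancing argument \cite{Hersch} produces a M\"obius
transformation that makes the mean vanish on any given sphere. However,
this transformation does not preserve the annulus or the equation.

We therefore maximize the variance over the M\"obius group. At a
maximizing transformation one first moment vanishes, and exactly that
moment obstructs a sharp weighted Poincar\'e inequality
(Lemma~\ref{lem:poincare}). A maximum principle then gives
Theorem~\ref{thm:three}. Nonzero degree gives $\|h_t\|_*\ge1$; for the
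general relation between degree and BMO, see \cite{BN}.
Theorem~\ref{thm:main} follows by a first-order comparison at $t=1$.
This last step, and the formulation in terms of degree, are taken from
\cite{DLLM}. We do not use their coupling theorem.

The dimension enters Theorem~\ref{thm:means} through the Dirichlet
integral on $\Sph$, which controls $\|\cdot\|_*$ when $n\le3$. A Sturm
comparison converts the resulting gradient bound into \eqref{eq:L2}.
For $n\ge4$, M\"obius transformations can have small Dirichlet integral,
and they supply the counterexamples.

Section~\ref{sec:prelim} contains preliminaries.
Theorems~\ref{thm:three}, \ref{thm:main}, \ref{thm:means} and
\ref{thm:winding} are proved in Sections~\ref{sec:three},
\ref{sec:bound}, \ref{sec:means} and \ref{sec:winding}, respectively.

\section{Extremal radial maps and M\"obius variances}\label{sec:prelim}

\subsection{Radial maps and admissibility}
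From now on $d=n-1$, and $\B$ is the open unit ball of $\R^n$. In polar
coordinates, harmonicity reads
\begin{equation}\label{eq:polar}
 t^2\partial_t^2h_t+d\,t\,\partial_th_t=-\Delta_\omega h_t.
\end{equation}
The solutions of \eqref{eq:ODE} are the combinations of $t$ and
$t^{1-n}$, so a nonzero solution has at most one zero. The profile $H$
is the solution with $H(1)=1$ and $H'(1)=0$. It satisfies $H\ge1$ and
\begin{equation}\label{eq:H-taylor}
 H(t)=1+\frac d2(t-1)^2+O(|t-1|^3).
\end{equation}

\begin{lemma}\label{lem:admissible}
\begin{enumerate}[label=\rm(\roman*)]
\item Let $D\supset\overline\B$ be open. A harmonic homeomorphism of
$\A_T$ onto $D\setminus\overline\B$ with $|h(x)|\to1$ as $|x|\to1$ is
admissible.
\item The second condition in \eqref{eq:admissible} may be replaced by
$\||h_t|-1\|_1\to0$ as $t\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The radial projection $D\setminus\overline\B\to\Sph$ has the right
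inverse $\omega\mapsto(1+\varepsilon)\omega$, so it is onto on homology.
The map $h_t:\Sph\to D\setminus\overline\B$ is a homotopy equivalence.
Hence $h_t/|h_t|$ has degree $\pm1$.

(ii) The function $w=|h|-1$ is nonnegative and subharmonic. Fix
$t_1\in I_T$, and take $t_0$ between $1$ and $t_1$. Between these two
spheres, $w\le w'+w''$. Here $w'$ is harmonic with boundary values
$w_{t_0}$ and $0$, and $w''$ is radial and harmonic with boundary values
$0$ and $\max w_{t_1}$. The spherical means of $w'\ge0$ are at most
$\|w_{t_0}\|_1$. By the mean value property, $w'\to0$ locally uniformly
as $t_0\to1$. Thus $w$ lies below a radial harmonic function that
vanishes on $|x|=1$.
\end{proof}

\subsection{M\"obius measures}
Write $b\in\B$ as $b=e\tanh s$ with $|e|=1$. Put $\gamma=\cosh s$,
$\sigma=\sinh s$ and $\xi=e\cdot\omega$, and define
\[
 \kappa(\omega)=\frac1{\gamma-\sigma\xi}
 =\frac{\sqrt{1-|b|^2}}{1-b\cdot\omega},
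 \qquad
 \Phi_b(\omega)=\kappa(\omega)\bigl(\omega-\xi e+(\gamma\xi-\sigma)e\bigr).
\]
Then $\Phi_b$ is a M\"obius transformation of $\Sph$ with conformal
factor $\kappa$. It sends the probability measure $\mu_b=\kappa^d\mu$ to
$\mu$. The function $z=e\cdot\Phi_b=\kappa(\gamma\xi-\sigma)$ satisfies
\begin{equation}\label{eq:z}
 \kappa=\gamma+\sigma z,\qquad
 1-z^2=\kappa^2(1-\xi^2),\qquad
 \partial_s\log\kappa=z.
\end{equation}
Let $\Var_b$ denote the variance with respect to $\mu_b$. Every M\"obius
transformation of $\Sph$ has the form $\Phi_b^{-1}\circ Q$ with
$Q\in O(n)$. Therefore
\[
 \|g\|_*^2=\sup_{b\in\B}\Var_bg.
\]

\begin{lemma}\label{lem:seminorm}
The functional $\|\cdot\|_*$ is a seminorm, and
$\|g\|_*\le\|g-y\|_\infty$ for every constant $y$. For continuous $g$,
the supremum is attained at some $b\in\B$. Moreover:
\begin{enumerate}[label=\rm(\roman*)]
\item If $g:\Sph\to\R^n\setminus\{0\}$ is continuous and $g/|g|$ has
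nonzero degree, then $\|g\|_*\ge\min|g|$.
\item If $g$ is smooth, then $d\|g\|_*^2\le\|\nabla g\|_{d}^2$ for
$n\ge3$, and $\|g\|_*\le\|\nabla g\|_2$ for $n=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions hold for each $\Var_b^{1/2}$. As
$b\to\eta\in\Sph$, the density $\kappa^d$ tends to zero uniformly away
from $\eta$, so $\mu_b\rightharpoonup\delta_\eta$. Thus $\Var_bg\to0$ as
$|b|\to1$, and the supremum is attained.

(i) This is Hersch's argument. The map $b\mapsto\int g\dd\mu_b$ extends
continuously to $\overline\B$ with boundary values $g$. Since the degree
is nonzero, it vanishes at some $b\in\B$. At that point,
$\Var_bg=\int|g|^2\dd\mu_b\ge\min|g|^2$.

(ii) For $n\ge3$, the Poincar\'e and H\"older inequalities and the
conformal invariance of the $d$-energy give
\[
 d\Var(g\circ\Phi)\le\|\nabla(g\circ\Phi)\|_2^2
 \le\|\nabla(g\circ\Phi)\|_d^2=\|\nabla g\|_d^2.
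\]
For $n=2$, the sum $\sum_j|j||\hat g(j)|^2$ is a multiple of the
Dirichlet integral of the harmonic extension of $g$, so it is M\"obius
invariant. It lies between $\Var g$ and $\|\nabla g\|_2^2$.
\end{proof}

\section{The three-spheres theorem}\label{sec:three}

\subsection{A weighted Poincar\'e inequality}

\begin{lemma}\label{lem:poincare}
Let $n\ge2$ and let $g:\Sph\to\R^m$ be smooth. For $b=e\tanh s$, put
$V(s)=\Var_bg$ and $u=g-\int g\dd\mu_b$. Then
\begin{equation}\label{eq:poincare}
 -\int u\cdot\Delta_\omega g\dd\mu_b
 \ge dV+\frac{n+1}2\gamma\sigma V'
 +d\sigma^2\int\Bigl(\frac{n-2}{2n}+\frac n2z^2\Bigr)|u|^2\dd\mu_b.
\end{equation}
In particular, if $b$ maximizes $\Var_bg$ and $g$ is not constant, then
\begin{equation}\label{eq:critical}
 -\int u\cdot\Delta_\omega g\dd\mu_b\ge d\Var_bg,
\end{equation}
with equality only if $b=0$ and $u$ is linear.
\end{lemma}

\begin{proof}
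Integration by parts gives
\begin{equation}\label{eq:parts}
 -\int u\cdot\Delta_\omega g\dd\mu_b
 =\int|\nabla u|^2\dd\mu_b
 -\frac12\int\frac{\Delta_\omega\kappa^d}{\kappa^d}|u|^2\dd\mu_b.
\end{equation}
Let $w=1/\kappa=\gamma-\sigma\xi$. By \eqref{eq:z},
\[
 \frac{\Delta_\omega w}w=d(\gamma\kappa-1)=d(\sigma^2+\gamma\sigma z),
 \qquad
 \frac{|\nabla w|^2}{w^2}=\sigma^2(1-z^2).
\]
Since $\kappa^d=w^{-d}$, it follows that
\begin{equation}\label{eq:potential}
 \frac{\Delta_\omega\kappa^d}{\kappa^d}
 =-d\frac{\Delta_\omega w}w+dn\frac{|\nabla w|^2}{w^2}
 =-d^2\gamma\sigma z+d\sigma^2(1-nz^2).
\end{equation}

To estimate the gradient term, we change variables by $\Phi_b$. Write
$u=\tilde u\circ\Phi_b$, so that $\int\tilde u\dd\mu=0$. In the new
variable, $z$ becomes the coordinate function $\xi$, and $\kappa$ becomes
the affine function $a=\gamma+\sigma\xi$. As
$\Delta_\omega a=-d\sigma\xi$, we have
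\[
 \int|\nabla u|^2\dd\mu_b=\int a^2|\nabla\tilde u|^2\dd\mu
 =\int|\nabla(a\tilde u)|^2\dd\mu-d\sigma\int\xi a|\tilde u|^2\dd\mu.
\]
The mean of $a\tilde u$ is $\sigma\int\xi\tilde u\dd\mu$. Its squared
length is at most $\sigma^2V/n$, because $\int\xi^2\dd\mu=1/n$. The
Poincar\'e inequality on $\Sph$, applied to $a\tilde u$, therefore gives
\begin{equation}\label{eq:gradient}
 \begin{aligned}
 \int|\nabla u|^2\dd\mu_b
 &\ge d\int a(a-\sigma\xi)|\tilde u|^2\dd\mu-\frac{d\sigma^2}nV\\
 &=d\int\Bigl(\gamma^2+\gamma\sigma z-\frac{\sigma^2}n\Bigr)
 |u|^2\dd\mu_b.
 \end{aligned}
\end{equation}
Insert \eqref{eq:potential} and \eqref{eq:gradient} in \eqref{eq:parts},
and use $\gamma^2=1+\sigma^2$. The left side of \eqref{eq:poincare} is
then at least
\[
 d\int\Bigl[1+\frac{n+1}2\gamma\sigma z
 +\sigma^2\Bigl(\frac{n-2}{2n}+\frac n2z^2\Bigr)\Bigr]|u|^2\dd\mu_b.
\]
The last identity in \eqref{eq:z} and $\int u\dd\mu_b=0$ give
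$V'=d\int z|u|^2\dd\mu_b$. This proves \eqref{eq:poincare}.

At a maximizer $V'=0$, which yields \eqref{eq:critical}. Since
$\int z^2|u|^2\dd\mu_b>0$, equality forces $\sigma=0$. Then $\mu_b=\mu$,
and equality in the Poincar\'e inequality means that $u$ is linear.
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
(i) Let the local maximum be attained at $t_*$, with value $\lambda$.
If $\lambda=0$, then $h$ is radial near $|x|=t_*$, hence everywhere, and
we take $L=0$. Assume $\lambda>0$. Fix $b$ maximizing $\Var_bh_{t_*}$.
With the norm and inner product of $L^2(\mu_b)$, set
\[
 u(t)=h_t-\int h_t\dd\mu_b,\qquad v(t)=\|u(t)\|.
\]
Near $t_*$ we have $v\le\|h_t\|_*\le\lambda P$, with equality at $t_*$.
Thus $v$ is smooth near $t_*$, and at $t_*$,
\begin{equation}\label{eq:touch}
 v=\lambda P,\qquad v'=\lambda P',\qquad \Lcal v\le0.
\end{equation}
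Differentiate $v^2=\|u\|^2$ twice. Since $u$ is orthogonal to constants,
\eqref{eq:polar} gives
\[
 v\Lcal v=t^2\bigl[\|u'\|^2-(v')^2\bigr]
 +\bigl[-\langle u,\Delta_\omega h_t\rangle-dv^2\bigr].
\]
The first bracket is nonnegative by the Cauchy--Schwarz inequality. At
$t_*$ the second is nonnegative by \eqref{eq:critical}. By
\eqref{eq:touch}, both vanish at $t_*$.

The vanishing of the second bracket gives $b=0$ and
$u(t_*)=P(t_*)L\omega$ for a linear map $L$. The vanishing of the first
gives $u'=(v'/v)u=P'(t_*)L\omega$ at $t_*$. Each spherical harmonic
coefficient of $u(t)-P(t)L\omega$ now solves a linear second-order
equation with zero data at $t_*$. Hence $u(t)=P(t)L\omega$ on $I$. The
spherical mean $c(t)=\int h_t\dd\mu$ is a radial harmonic map.

(ii) For $\varepsilon>0$, the solution
$P=(\|h_{t_0}\|_*+\varepsilon)\alpha+(\|h_{t_1}\|_*+\varepsilon)\beta$
is positive on the closed interval between $t_0$ and $t_1$. The
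continuous function $\|h_t\|_*/P(t)$ is less than $1$ at both endpoints.
If it has an interior maximum, it is constant by (i). In either case it
is less than $1$ throughout. Let $\varepsilon\to0$.
\end{proof}

\section{The sharp bound and its rigidity}\label{sec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $G(t)=\|h_t\|_*$. By Lemma~\ref{lem:seminorm} and
\eqref{eq:admissible}, we have $G\ge1$ and $G(t)\to1$ as $t\to1$. Fix
$t_1\in I_T$ and let $t_0\to1$ in \eqref{eq:three}. The limiting
solutions satisfy
\begin{equation}\label{eq:alphabeta}
 \beta(t)=\frac{t-t^{1-n}}{t_1-t_1^{1-n}},
 \qquad \alpha+H(t_1)\beta=H.
\end{equation}
For $t$ between $1$ and $t_1$, we obtain
\begin{equation}\label{eq:endpoint}
 1\le G(t)\le H(t)+\beta(t)\bigl(G(t_1)-H(t_1)\bigr).
\end{equation}
As $t\to1$, the positive function $\beta$ vanishes to exactly first
order, while $H-1$ vanishes to second order. Hence $G(t_1)\ge H(t_1)$.

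The ratio $G/H$ is thus at least $1$ and tends to $1$ at $t=1$. By
Theorem~\ref{thm:three}(i), it has no local maximum unless it is
constant. It is therefore nondecreasing as $t$ moves away from $1$.

Suppose that $G(t_1)=H(t_1)$. Then $G=H$ between $1$ and $t_1$, and
Theorem~\ref{thm:three}(i) gives
\[
 h_t(\omega)=c(t)+H(t)L\omega.
\]
Here $L\ne0$ because $G\ge1$, and the radial harmonic map $c$ extends
smoothly to $t=1$. Letting $t\to1$ gives $|c(1)+L\omega|^2=1$ on $\Sph$.
The odd and even parts of this identity are
\[
 L^Tc(1)=0,\qquad L^TL=(1-|c(1)|^2)I.
\]
Since $L\ne0$, the second equation makes $L$ invertible. Hence $c(1)=0$
and $L\in O(n)$. Finally,
\[
 1\le|h_t(\omega)|^2=1+2(t-1)\,c'(1)\cdot L\omega+O((t-1)^2)
\]
for every $\omega$, which forces $c'(1)=0$. Thus $c\equiv0$ and $h$ is
extremal. Conversely, $\|Q\omega\|_*=1$ by Lemma~\ref{lem:seminorm}, so
extremal maps give equality.
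\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
In (i) we have $H(t)\le\|h_t\|_*\le\rho$ on $I_T$, so $\rho\ge H(T)$. If
$\rho=H(T)$, the monotone ratio $\|h_t\|_*/H(t)$ is identically $1$, and
$h$ is extremal. The inequality in (ii) and its equality case follow
from Theorem~\ref{thm:main} and Lemma~\ref{lem:seminorm}(ii). The
optimality of the exponent is shown in Section~\ref{sec:counter}.
\end{proof}

\section{Quadratic means}\label{sec:means}

\subsection{Dimensions two and three}

\begin{proof}[Proof of Theorem~\ref{thm:means}{\rm(i)}]
Let $h$ be admissible and not extremal. We show that
$\|h_t\|_2>H(t)$ for all $t\in I_T$. Put $f=h_t/H(t)$. Since $n\le3$,
Theorem~\ref{thm:main} and Lemma~\ref{lem:seminorm}(ii) give
\begin{equation}\label{eq:energy}
 E:=\|\nabla f\|_2^2>d.
\end{equation}
We use the variable
\[
 \zeta=\Bigl|\int_1^t\frac{\dd\tau}{\tau^{d}H(\tau)^2}\Bigr|,
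\]
and in this proof primes denote derivatives in $\zeta$. Equations
\eqref{eq:ODE} and \eqref{eq:polar} give
\[
 f''=q(-\Delta_\omega f-df),\qquad q=t^{2n-4}H^4.
\]
The mean-zero part of $f$ satisfies the same equation. Consequently
\[
 (\|f\|_2^2)''\ge2q\bigl(E-d\|f\|_2^2\bigr),
 \qquad
 (\Var f)''\ge2q(E-d\Var f)\ge0,
\]
where the last step is the Poincar\'e inequality. Set
\[
 Z=\|f\|_2^2-1,\qquad Y=1-\Var f,\qquad W=2dq>0.
\]
Then $Y$ is concave, and \eqref{eq:energy} gives
\begin{equation}\label{eq:sturm}
 Z''+WZ>0,\qquad Y''+WY<0.
\end{equation}

Suppose that $Z(\zeta_1)\le0$ for some $\zeta_1>0$. By
\eqref{eq:admissible}, $Z$ extends continuously to $0$ with $Z(0)=0$.
Also $-Z\le Y\le1$. The concave function $Y$ therefore extends
continuously to $[0,\zeta_1]$ and is nonnegative there.

We claim that $Z\le0$ on $[0,\zeta_1]$. Otherwise there is a subinterval
$J$ such that $Z>0$ inside $J$ and $Z=0$ at its endpoints. Let $\Gamma$
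be the Dirichlet Green operator of $-\mathrm d^2/\mathrm d\zeta^2$ on
$J$. By \eqref{eq:sturm}, the function $Z-\Gamma(WZ)$ is convex with zero
boundary values. Likewise, $Y-\Gamma(WY)$ is strictly concave with
nonnegative boundary values. Thus $Z\le\Gamma(WZ)$ and $Y>\Gamma(WY)$
inside $J$. Since $\Gamma$ is symmetric,
\[
 \int_JWZY>\int_JWZ\,\Gamma(WY)=\int_JWY\,\Gamma(WZ)\ge\int_JWYZ.
\]
This contradiction proves the claim.

Now \eqref{eq:sturm} shows that $Z$ is strictly convex on $[0,\zeta_1]$.
As $Z(0)=0\ge Z(\zeta_1)$, there is $\delta>0$ such that
$Z(\zeta)\le-\delta\zeta$ for small $\zeta$. On the other hand,
$|h|\ge1$ gives $Z\ge H^{-2}-1$, which is $O(\zeta^2)$. This is
impossible, so $Z>0$ for all $\zeta>0$.
\end{proof}

\subsection{Counterexamples in dimensions four and higher}
\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:means}{\rm(ii)}]
Fix $b\in\B\setminus\{0\}$. By the Cauchy--Kovalevskaya theorem, there is
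a harmonic map $h$ near $\Sph$ with $h_1=\Phi_b$ and
$\partial_th_t|_{t=1}=0$. By \eqref{eq:polar},
\[
 h_t(\omega)=\Phi_b(\omega)+(t-1)^2F(t,\omega),
 \qquad 2F(1,\cdot)=-\Delta_\omega\Phi_b,
\]
with $F$ smooth. Since $|\Phi_b|=1$, we have
$2\Phi_b\cdot F(1,\cdot)=|\nabla\Phi_b|^2=d\kappa^2$. Hence, uniformly in
$\omega$,
\begin{equation}\label{eq:modulus}
 |h_t(\omega)|=1+\frac d2\kappa(\omega)^2(t-1)^2+O(|t-1|^3).
\end{equation}

Choose a side of $t=1$ and write $t=1\pm\sqrt\nu$. The map
\[
 (\nu,\omega)\longmapsto\Phi_b(\omega)+\nu F(1\pm\sqrt\nu,\omega)
\]
is $C^1$ for small $\nu\ge0$. At $\nu=0$ it is a diffeomorphism of
$\Sph$, and its $\nu$-derivative points strictly outward. It therefore
parametrizes an exterior collar of $\Sph$. Thus, for $T$ close to $1$,
the map $h$ is an admissible diffeomorphism of $\A_T$ onto a ring with
inner boundary $\Sph$.

By \eqref{eq:H-taylor} and \eqref{eq:modulus}, for every $0<p<\infty$,
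\[
 \lim_{t\to1}\frac{\|h_t\|_p-1}{H(t)-1}=\int\kappa^2\dd\mu.
\]
As $|b|\to1$ along a ray, $\kappa\to0$ almost everywhere, while
$\int\kappa^d\dd\mu=1$. If $n\ge4$, then $d>2$, so
$\int\kappa^2\dd\mu\to0$.
\end{proof}

The construction works in every dimension. If $0<p<d$, then
\[
 \lim_{t\to1}\|\nabla h_t\|_p=\sqrt d\,\|\kappa\|_p
 <\sqrt d\,\|\kappa\|_d=\sqrt d.
\]
Hence the exponent in Corollary~\ref{cor:radius}(ii) is optimal.

\subsection{Distant spheres}

\begin{lemma}\label{lem:nearlinear}
For $n\ge3$ there is a constant $C_n$ such that, if $L$ is linear and
$f$ is continuous and orthogonal to the linear functions, then
\[
 \|L\omega+f\|_*^2\le\|L\omega\|_2^2+C_n\|f\|_\infty^2.
\]
\end{lemma}

\begin{proof}
For $g=L\omega$, the left side of \eqref{eq:poincare} equals $dV$. Thus
$V'\le-\delta V\tanh s$ for $s>0$, where
$\delta=\frac{(n-1)(n-2)}{n(n+1)}\in(0,1)$. Integration gives
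\[
 \Var_b(L\omega)\le(1-|b|^2)^{\delta/2}\|L\omega\|_2^2
 \le\Bigl(1-\frac\delta2|b|^2\Bigr)\|L\omega\|_2^2.
\]
The covariance of $L\omega$ and $f$ with respect to $\mu$ is zero, and
the total variation of $\mu_b-\mu$ is $O(|b|)$. Also
$\|L\omega\|_\infty\le\sqrt n\|L\omega\|_2$. Therefore, with $C$
depending only on $n$,
\[
 \Var_b(L\omega+f)\le\Bigl(1-\frac\delta2|b|^2\Bigr)\|L\omega\|_2^2
 +C|b|\,\|L\omega\|_2\|f\|_\infty+\|f\|_\infty^2.
\]
Young's inequality absorbs the middle term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:means}{\rm(iii)}]
Let $t_1\in I_T$. If $t_1\ge4$, put $t_*=2$ and $\eta=2/t_1$. If
$t_1\le1/4$, put $t_*=1/2$ and $\eta=2t_1$. Let
$h_{t_1}=\sum_\ell\psi_\ell$ be the expansion in spherical harmonics.
Let $g$ be the harmonic map between $|x|=1$ and $|x|=t_1$ with boundary
values $0$ and $h_{t_1}$. Then
\[
 g_{t_*}=\sum_{\ell\ge0}\beta_\ell\psi_\ell,\qquad
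 \beta_\ell=\frac{t_*^\ell-t_*^{2-n-\ell}}{t_1^\ell-t_1^{2-n-\ell}},
\]
and $0<\beta_\ell\le4\eta^{\ell-1}\beta_1$ for $\ell\ge1$.

Let $N_\ell$ be the dimension of the space of spherical harmonics of
degree $\ell$. It grows polynomially in $\ell$, and
$\|\psi_\ell\|_\infty^2\le N_\ell\|\psi_\ell\|_2^2$.
Lemma~\ref{lem:nearlinear} and the Cauchy--Schwarz inequality give
\[
 \|g_{t_*}\|_*^2\le\beta_1^2\|\psi_1\|_2^2
 +C_n\Bigl(\sum_{\ell\ge2}N_\ell\beta_\ell^2\Bigr)
 \sum_{\ell\ge2}\|\psi_\ell\|_2^2
 \le\beta_1^2\|h_{t_1}\|_2^2,
\]
provided that $\eta$ is small in terms of $n$ alone.

The map $h-g$ vanishes on $|x|=t_1$, and its modulus tends to $1$ as
$|x|\to1$. The limit of \eqref{eq:three} at these two spheres gives
$\|(h-g)_{t_*}\|_*\le\alpha(t_*)$, with $\alpha$ as in
\eqref{eq:alphabeta}. Since $\beta(t_*)=\beta_1$,
Theorem~\ref{thm:main} yields
\[
 \alpha(t_*)+\beta_1H(t_1)=H(t_*)\le\|h_{t_*}\|_*
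 \le\alpha(t_*)+\beta_1\|h_{t_1}\|_2.
\]
Thus $\|h_{t_1}\|_2\ge H(t_1)$. Equality implies
$\|h_{t_*}\|_*=H(t_*)$, and then $h$ is extremal.
\end{proof}

\section{Planar maps of prescribed winding number}\label{sec:winding}

Identify $\R^2$ with $\mathbb C$ and fix $k\ge1$. Let $\mathcal P_k$ be
the space of continuous functions $p$ on the circle with $\hat p(j)=0$
for all $j\ge k$. In place of $\|\cdot\|_*$ we use
\[
 N(g)=\inf_{p\in\mathcal P_k}\|g-p\|_\infty.
\]
This is the distance that appears in Nehari's theorem \cite{Nehari},
although that theorem will not be needed.

\begin{lemma}\label{lem:rouche}
If $g$ is continuous, nonvanishing and of winding number $k$, then
$N(g)\ge\min|g|$.
\end{lemma}

\begin{proof}
Otherwise some $p\in\mathcal P_k$ satisfies $|g-p|<|g|$, so $p$ has
winding number $k$. The function $e^{i(k-1)\theta}\bar p$ then has
winding number $-1$. It has no negative frequencies, so it extends
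holomorphically to the disk. This contradicts the argument principle.
\end{proof}

For $t_0<t<t_1$, put $S=\log(t_1/t_0)$, $s=\log(t/t_0)$ and
\[
 \alpha_j(t)=\frac{\sinh j(S-s)}{\sinh jS},\qquad
 \beta_j(t)=\frac{\sinh js}{\sinh jS},
\]
with the limiting values at $j=0$.

\begin{lemma}\label{lem:circles}
Let $h$ be bounded and harmonic on $t_0<|x|<t_1$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $h$ is continuous on the closed annulus, then
$N(h_t)\le\alpha_k(t)N(h_{t_0})+\beta_k(t)N(h_{t_1})$.
\item If $M_0,M_1>0$ and $\limsup_{t\to t_l}\|h_t\|_\infty\le M_l$ for
$l=0,1$, then $N(h_t)\le\alpha_k(t)M_0+\beta_k(t)M_1$. Equality at one
$t$ implies that
$h=(\alpha_kM_0+\beta_kM_1)e^{i(k\theta+\vartheta)}$ throughout the
annulus, for some real $\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$. The product formula for the hyperbolic sine gives
\[
 \frac{\sinh ys}{\sinh yS}=\frac sS\prod_{m\ge1}
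 \Bigl(\frac{s^2}{S^2}+\frac{1-s^2/S^2}{1+S^2y^2/(\pi m)^2}\Bigr).
\]
Each factor is a completely monotone function of $y^2$. Hence so is the
product, which tends to zero at infinity. By Bernstein's theorem
\cite[Theorem~1.4]{SSV}, a completely monotone function is the Laplace
transform of a positive measure. Thus
$\beta_j=\int e^{-\tau j^2}\dd\nu(\tau)$ for a finite positive measure
$\nu$ on $(0,\infty)$, and
\[
 \beta_{k+|j|}=\int e^{-\tau k^2}\,e^{-2k\tau|j|}\,e^{-\tau j^2}
 \dd\nu(\tau).
\]
The last two factors are the Fourier coefficients of a Poisson kernel
and of a heat kernel on the circle. Both kernels are positive. Therefore
\[
 K_1(\theta)=\sum_{j\in\mathbb Z}\beta_{k+|j|}e^{ij\theta}
\]
is smooth, is positive almost everywhere, and has mean $\beta_k$.
Replacing $s$ by $S-s$, we obtain a kernel $K_0$ with the same
properties, with coefficients $\alpha_{k+|j|}$ and mean $\alpha_k$.

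For bounded $g_0,g_1$, define the smooth function
\[
 U[g_0,g_1]=e^{ik\theta}
 \bigl(K_0*(e^{-ik\theta}g_0)+K_1*(e^{-ik\theta}g_1)\bigr),
\]
where convolution is taken with respect to $\mu$. Then
\begin{equation}\label{eq:U}
 |U[g_0,g_1]|\le\alpha_k\|g_0\|_\infty+\beta_k\|g_1\|_\infty.
\end{equation}
For $j\ge k$, the $j$th Fourier coefficient of $U[g_0,g_1]$ is
$\alpha_j\hat g_0(j)+\beta_j\hat g_1(j)$.

Now let $g_0,g_1$ be the weak-$*$ boundary values of $h$. These exist
because $h$ is bounded and each Fourier coefficient of $h_t$ solves an
ordinary differential equation. That equation also gives
$\widehat{h_t}(j)=\alpha_j\hat g_0(j)+\beta_j\hat g_1(j)$ for all $j$.
Consequently
\[
 h_t-U[g_0-p_0,g_1-p_1]\in\mathcal P_k
 \qquad\text{for all }p_0,p_1\in\mathcal P_k.
\]
Together with \eqref{eq:U}, this proves (i). Taking $p_0=p_1=0$ proves
the inequality in (ii).

If equality holds in (ii), then $|U[g_0,g_1]|$ attains the value
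$\alpha_kM_0+\beta_kM_1$. Since $|g_l|\le M_l$ and the kernels are
positive almost everywhere, we get $e^{-ik\theta}g_l=M_le^{i\vartheta}$
almost everywhere, with the same $\vartheta$ for $l=0,1$. These boundary
values determine $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:winding}]
After complex conjugation, we may assume that the winding number is $k$.

(i) By Lemma~\ref{lem:rouche} and \eqref{eq:admissible}, we have
$N(h_t)\ge1$ and $N(h_t)\to1$ as $t\to1$. Fix $t'\in I_T$. Apply
Lemma~\ref{lem:circles}(i) between $t'$ and a radius tending to $1$. As
in \eqref{eq:endpoint}, this gives
\[
 1\le H_k(t)+\frac{t^k-t^{-k}}{(t')^k-(t')^{-k}}
 \bigl(N(h_{t'})-H_k(t')\bigr)
\]
for $t$ between $1$ and $t'$. Since $H_k(t)=1+O((t-1)^2)$, it follows
that $N(h_{t'})\ge H_k(t')$. Letting $t'\to T$ yields
$\sup|h|\ge H_k(T)$. If $\sup|h|=H_k(T)$, apply
Lemma~\ref{lem:circles}(ii) on $\A_T$ with the boundary bounds $1$ and
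$H_k(T)$. It gives $N(h_t)\le H_k(t)$, so equality holds there, and $h$
has the stated form.

(ii) Take $t_0=r$, $t_1=1$, $M_0=M_1=1$ and $t=\sqrt r$. The two lemmas
give
\[
 \rho\le N(h_{\sqrt r})\le\alpha_k(\sqrt r)+\beta_k(\sqrt r)
 =\frac{2r^{k/2}}{1+r^k}.
\]
If equality holds, then Lemma~\ref{lem:circles}(ii) identifies $h$,
because $\alpha_k(t)+\beta_k(t)=\rho H_k(t/\sqrt r)$. In both parts, the
listed maps clearly attain the bounds.

Finally, a $k$-sheeted covering $\A(r,1)\to\A(R,1)$ has winding number
$\pm k$ and induces a bijection of the ends. After scaling it is
admissible, so (i) gives $1/R\ge H_k(r)=H_k(1/r)$. Conversely, for
$\lambda\ge0$ the harmonic maps
\[
 \bigl(H_k(t)+\lambda(t^k-t^{-k})\bigr)e^{ik\theta},\qquad 1<t<1/r,
\]
are $k$-sheeted coverings of round annuli. Their target radius ratios
take every value $1/R\ge H_k(r)$.
\end{proof}

\end{document}
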